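# The Langlands correspondence for pseudo-reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a local or global field of characteristic $p>0$, and $G$ a pseudo-reductive $F$-group. We attach to $G$ a complex group $\hat G$ with a Galois action. It is the usual dual group when $G$ is reductive, but it can have infinitely many connected components. When $F$ is local, we prove the Langlands correspondence for commutative $G$, and for every $G$ we attach a semisimple parameter to each irreducible smooth representation of $G(F)$. We deduce the enhanced correspondence for $G$ from that of one reductive group, and so obtain it for all $G$ of inner type A. When $F$ is global, we attach to each cuspidal automorphic representation with central character of finite order a Galois parameter, compatible with the local parameters at all places. There is no assumption on $p$.

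## 1. Introduction

Let $F$ be a local or global field of characteristic $p>0$, with separable closure $F_s$, Galois group $\Gamma$ and Weil group $W_F$. A smooth connected affine $F$-group $G$ is *pseudo-reductive* if it has no non-trivial smooth connected unipotent normal $F$-subgroup. As $F$ is imperfect, $G$ need not be reductive. These groups were classified in [Conrad-Gabber-Prasad15]. The study of their representations over local fields began with [Solleveld18], which proves uniform admissibility and the type I property.

The Langlands parametrizations of [Lafforgue18], [Genestier-Lafforgue17] and [Fargues-Scholze21] concern reductive groups. We extend them to all pseudo-reductive groups. We know of no earlier definition of a dual group in that setting, even for commutative groups.

The root datum cannot provide one. A Cartan subgroup $C$ of $G$ is commutative, but it is an extension of a unipotent group by a torus, and the root datum sees only the torus. So we start with commutative groups.

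**Theorem 1.1** (Proposition 3.4, Theorem 3.5). *Let $C$ be a smooth connected commutative affine $F$-group containing no $\mathbb G_a$. There is a $\Gamma$-module $\hat C$, depending on $C$ through an exact contravariant functor, with an exact sequence*
$$1\to \operatorname{Hom}_{F_s}(C,\mathbb G_m)\otimes\mathbb C^*\to\hat C\to \operatorname{Ext}^1_{F_s}(C,\mathbb G_m)\to1 .$$
*When $F$ is local, $H^1(W_F,\hat C)$ is functorially isomorphic to the group of smooth characters of $C(F)$. For a torus this is the isomorphism of* [Langlands97].

The duality theorem of [Rosengarten23] describes the characters of finite order of $C(F)$ by the flat cohomology of a sheaf which is not representable in general. We can pass to Galois cohomology because each such character is trivial on the norms from some finite separable extension (Proposition 3.1). That fails for $\mathbb G_a$, since traces are surjective.

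A pseudo-reductive group $G$ is built from $C$ and from a simply connected semisimple group $H$ over a finite reduced $F$-algebra $F'$. In Section 4 we build $\hat G$ in the same way from $\hat C$ and the dual group of $H$, and we put ${}^LG=\hat G\rtimes W_F$. The exceptional groups which exist for $p=2,3$ are dealt with in the appendix.

**Theorem 1.2** (Theorem 5.2). *Let $F$ be local and $G$ pseudo-reductive. Each irreducible smooth representation $\pi$ of $G(F)$ has a semisimple parameter $\mathcal L^{ss}_G(\pi):W_F\to{}^LG$, defined up to $\hat G$-conjugacy. The map $\mathcal L^{ss}_G$ is that of Genestier–Lafforgue and Fargues–Scholze for reductive groups, and that of Theorem 1.1 for commutative groups. It is compatible with twists by characters and with the morphisms of §4.1.*

**Theorem 1.3** (Theorem 5.4, Corollary 5.5). *Let $F$ be local, and assume that the factors of $H$ are inner forms of special linear groups. There is a surjective map with finite fibres from the irreducible smooth representations of $G(F)$ to the classes of $L$-parameters $\varphi:W_F\times SL_2(\mathbb C)\to{}^LG$. The fibre above $\varphi$ is in bijection with the irreducible representations of the component group $\mathcal S_\varphi$ having a prescribed central character.*

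For other types of $H$ our result is conditional: the same conclusion holds once the enhanced correspondence, in the form stated in §5.3, is known for one reductive group with derived group $H$.

**Theorem 1.4** (Theorem 6.1). *Let $F$ be global and $G$ pseudo-reductive. For each cuspidal automorphic representation $\pi$ of $G(\mathbb A)$ with central character of finite order, there is an $\ell$-adic parameter $\Gamma\to\hat G\rtimes\Gamma$ whose semisimplification at every place $v$ is $\mathcal L_G^{ss}(\pi_v)$.*

For the proofs we embed a central extension of $G$ in the product of a commutative group and the Weil restriction of a reductive group, and we restrict representations. Restriction has long been used to construct $L$-packets of reductive groups [Gelbart-Knapp82], [Hiraga-Saito12]. In characteristic $p$ one meets normal subgroups with infinite compact quotient, and we rely on the results of [Henniart01] and [Henniart-Vignéras24] for them. Our central extensions are modelled on the $z$-extensions of Langlands and Kottwitz. The use of differential forms to study unipotent groups over imperfect fields goes back to [Oesterlé84] and [Kato86]. The group $\operatorname{Ext}^1(G,\mathbb G_m)$ already occurs in the formula for Tamagawa numbers of [Rosengarten21].

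## 2. Generalities

**2.1.** Representations and characters are smooth and complex. Locally profinite groups are second countable, so Schur's lemma and the open mapping theorem apply. A character of a closed subgroup of a locally profinite abelian group extends to the whole group. We fix a prime $\ell\ne p$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$, and we normalize class field theory as in [Fargues-Scholze21].

**2.2.** Let $F$ be local, $M$ a connected reductive $F$-group whose centre is a torus $S$, and $H$ its derived group. We use the following facts [Henniart-Vignéras24, Theorem 3.2, Proposition 3.3, Corollary 3.5].

- The subgroup $S(F)H(F)$ of $M(F)$ is closed and normal, with compact abelian quotient.
- An irreducible representation of $M(F)$ restricts to that subgroup, and to $H(F)$, as a finite direct sum of irreducible representations.
- Each irreducible representation of $S(F)H(F)$ occurs in such a restriction.

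Let $B$ be a locally profinite abelian group. Put $\tilde G=M(F)\times B$ and $\tilde Z=S(F)\times B$. The irreducible representations of $\tilde G$ are the $\Pi\boxtimes\chi$, with $\Pi$ irreducible and $\chi$ a character.

**Proposition 2.1.** *Let $J$ be a closed subgroup of $\tilde G$ containing $H(F)$, such that $J\tilde Z$ is closed.*

1) *The restriction to $J$ of an irreducible representation of $\tilde G$ is semisimple of finite length, and its components are $\tilde G$-conjugate.*

2) *Each irreducible representation of $J$ occurs in such a restriction.*

3) *If $V,V'$ are finite direct sums of irreducible representations of $\tilde G$, then*
$$\operatorname{Hom}_J(V,V')=\bigoplus_\eta\operatorname{Hom}_{\tilde G}(V\otimes\eta,V'),$$
*where $\eta$ runs through the characters of $\tilde G/J$.*

*Proof.* 1) The restriction has finite length, since that is already true on $H(F)$. So it contains an irreducible subrepresentation. As $J$ is normal, it is the sum of the $\tilde G$-translates of that subrepresentation.

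2) Let $\pi$ be irreducible. Extend to $\tilde Z$ the character by which $J\cap\tilde Z$ acts. This extends $\pi$ to $J\tilde Z$, and the extension is smooth because $J\times\tilde Z\to J\tilde Z$ is open. So we may assume that $J$ contains $N=H(F)\tilde Z$.

As $J/N$ is compact, $\pi|_N$ is finitely generated and has an irreducible quotient. That quotient is a direct factor of $V|_N$ for an irreducible representation $V$ of $\tilde G$. Hence $\pi$ embeds in
$$\operatorname{Ind}_N^J(V|_N)=\bigoplus_\eta V|_J\otimes\eta ,$$
where $\eta$ runs through the characters of $J/N$. Each $\eta$ extends to $\tilde G/N$.

3) We may assume $V,V'$ irreducible. By 1), the space $\operatorname{Hom}_J(V,V')$ has finite dimension. The abelian group $\tilde G/J$ acts on it, and the action is smooth because $V$ is finitely generated over $J$. The group $\tilde Z$ acts by scalars and $\tilde G/J\tilde Z$ is compact. So a subgroup of finite index acts by scalars, and the space is a direct sum of eigenspaces. ∎

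## 3. Commutative groups

### 3.1. Inseparable Weil restriction

We have $[F:F^p]=p$. For a smooth affine $F$-group $X$, transport $X$ to $F^{1/p}$ by the isomorphism $x\mapsto x^{1/p}$, and let $X^\flat$ be the Weil restriction to $F$ of the result. The $p$-th power maps $B\otimes_FF^{1/p}\to B$, for $F$-algebras $B$, define a homomorphism
$$\nu:X^\flat\to X,$$
natural in $X$. The $p$-th power map is bijective when $B$ is a separable algebraic extension of $F$ and, for $F$ global, when $B$ is a completion $F_v$ or the adele ring $\mathbb A$. We say that a homomorphism *preserves points* if it is bijective on $B$-points for all those $B$. It is then a homeomorphism on local and adelic points. Thus $\nu$ preserves points.

Let $F'$ be a finite reduced $F$-algebra. We write $R$ for Weil restriction from $F'$ to $F$. We have $F'=\prod E_i^{1/q_i}$, with $E_i/F$ separable and $q_i$ a power of $p$. Let $M$ be a connected reductive $F'$-group. Transport its fibres to the $E_i$ by $x\mapsto x^{q_i}$, restrict scalars to $F$, and take the product. This gives a reductive $F$-group $M_0$, and iterating $\nu$ gives a homomorphism $\nu:RM\to M_0$ which preserves points. We identify
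$$M(F')=RM(F)=M_0(F),$$
and we write $\hat M$ and ${}^LM$ for the dual group and the $L$-group of $M_0$.

### 3.2. Norms

A smooth connected commutative affine $F$-group $C$ is *quasi-reductive* if it contains no $\mathbb G_a$. A unipotent one is called *wound*. Commutative pseudo-reductive groups are quasi-reductive.

We use the following facts [Conrad-Gabber-Prasad15, Appendix B]. The notion is unchanged by separable extension of $F$. The quotient of $C$ by its maximal torus is wound, as an extension of $\mathbb G_a$ by a torus splits. A wound group has a filtration by smooth connected subgroups whose quotients are wound and killed by $p$ (B.3.2). A wound group killed by $p$ is the kernel of an additive polynomial
$$P(x_1,\dots,x_n)=\sum_i\sum_{j\le m_i}c_{ij}x_i^{p^j}$$
whose principal part $\sum_i c_{im_i}x_i^{p^{m_i}}$ has no non-trivial zero in $F^n$ (B.1.13).

**Proposition 3.1.** *Let $F$ be local, $C$ quasi-reductive, and $\chi$ a character of finite order of $C(F)$. There is a finite separable extension $E/F$ with $\chi\circ N_{E/F}=1$ on $C(E)$.*

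*Proof.* We prove this for all $F$ at once.

a) Suppose $C$ is a torus. We pass to a splitting field and apply the existence theorem of local class field theory.

b) Suppose $C$ is the kernel of $P$ as above. Let $t$ be a uniformizer and $m=\max m_i$. The substitution
$$x_i=\sum_{0\le b<p^{m-m_i}}t^b\,x_{i,b}^{p^{m-m_i}}$$
is additive, commutes with $\Gamma$, and is bijective on $F_s$-points. It turns the principal part of $P$ into that of the new polynomial. Our assertion concerns only points, so we may assume that all $m_i$ equal $m$.

For $E/F$ finite separable with residue field $k_E$, for $x\in E$ and $\omega\in\Omega_E=E\,dt$, put
$$\langle x,\omega\rangle_E=\operatorname{tr}_{k_E/\mathbb F_p}\operatorname{res}(x\omega).$$
This identifies $\Omega_E$ with the Pontryagin dual of $E$. Let $\mathcal C$ be the Cartier operator. We have $\langle x^p,\omega\rangle_E=\langle x,\mathcal C\omega\rangle_E$, and $\langle \operatorname{tr}_{E/F}x,\omega\rangle_F=\langle x,\omega\rangle_E$ when $\omega\in\Omega_F$.

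Extend $\chi$ to $F^n$. In additive notation, it is $\sum\langle x_i,\omega_i\rangle_F$ for some $\omega_i\in\Omega_F$, and then $\chi\circ N_{E/F}$ is $\sum\langle x_i,\omega_i\rangle_E$. It suffices to find $E$ and $\omega\in\Omega_E$ with
$$\sum_j\mathcal C^j(c_{ij}\omega)=\omega_i\qquad(1\le i\le n).\tag{3.1}$$
Indeed $\sum\langle x_i,\omega_i\rangle_E$ is then $\langle P(x),\omega\rangle_E$, which vanishes on $C(E)$.

Write $\omega=\sum_{0\le a<p^m}y_a^{p^m}t^a\,dt$. Since
$$\mathcal C^j(c\,y^{p^m}t^a\,dt)=y^{p^{m-j}}\,\mathcal C^j(c\,t^a\,dt),$$
the left side of (3.1) is a homomorphism $\mathbb G_a^{p^m}\to\mathbb G_a^n$ in the variables $y_a$. Its linear part is $\omega\mapsto(\mathcal C^m(c_{im}\omega))_i$.

That linear map is surjective. For if $\lambda\in F^n$ annihilates its image, then $\mathcal C^m\big((\sum_i c_{im}\lambda_i^{p^m})\,\omega\big)=0$ for all $\omega\in\Omega_F$. This forces $\sum_i c_{im}\lambda_i^{p^m}=0$, hence $\lambda=0$. So the homomorphism is smooth and surjective, and (3.1) has a solution over $F_s$.

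c) Suppose $C'\subset C$ is smooth and connected, $C/C'$ is wound, and the proposition holds for $C'$ and $C/C'$. After a first extension, $\chi$ is trivial on $C'(F)$. It is then a character of the open subgroup $C(F)/C'(F)$ of $(C/C')(F)$. We extend it to the latter group, which has finite exponent, and kill it by a second extension. The proposition follows by dévissage. ∎

### 3.3. The dual group

For a commutative affine $F$-group $C$ of finite type, let $\mathcal X_C$ be the fppf sheaf $\mathcal Hom(C,\mathbb G_m)$. We need three results of [Rosengarten23, §§1.2, 2.2, 2.3].

**(D1)** The sheaf $\mathcal Ext^1(C,\mathbb G_m)$ is zero. So $C\mapsto\mathcal X_C$ is exact, and $H^1(F,\mathcal X_C)=\operatorname{Ext}^1_F(C,\mathbb G_m)$.

**(D2)** For $F$ local, the cup product into $\operatorname{Br}(F)=\mathbb Q/\mathbb Z$ identifies $H^2(F,\mathcal X_C)$ with the group of characters of finite order of $C(F)$.

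**(D3)** For $F$ global, each character of finite order of $C(\mathbb A)/C(F)$ is obtained, through (D2) at all places, from a class in $H^2(F,\mathcal X_C)$.

Here we identify $\mathbb Q/\mathbb Z$ with the roots of unity in $\mathbb C$. Let $K_C$ be the derived direct image of $\mathcal X_C$ on the small étale site of $F$. It is a complex of discrete $\Gamma$-modules, with
$$H^j(K_C)=\varinjlim_{E\subset F_s} H^j(E,\mathcal X_C),\qquad H^j(\Gamma,K_C)=H^j(F,\mathcal X_C).$$
From now on $C$ is quasi-reductive. Then $H^0(K_C)$ is the lattice $X(C)=\operatorname{Hom}_{F_s}(C,\mathbb G_m)$.

**Lemma 3.2.** *A power of $p$ kills $H^j(K_C)$ for all $j\ge1$, and $H^2(K_C)=0$.*

*Proof.* For a torus, $\mathcal X_C$ is an étale group scheme, so $H^j(K_C)=0$ for $j\ge1$. In general, multiplication by some power of $p$ on $C$ factors through the maximal torus. This gives the first assertion.

Let $F$ be local. By the projection formula, restriction to a finite separable extension corresponds under (D2) to composition with the norm. So $H^2(K_C)=0$ by Proposition 3.1.

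Let $F$ be global, and $\xi\in H^2(E,\mathcal X_C)$ with $E/F$ finite separable. By the local case, $\xi$ dies over a finite separable extension $L$ of a completion of $E$. The extension $L/E$ is separable, so $L$ is a filtered union of smooth $E$-algebras. The sheaf $\mathcal X_C$ commutes with filtered colimits of algebras, hence so does its cohomology. Thus $\xi$ dies on a non-empty smooth $E$-scheme. Such a scheme has a point over a finite separable extension of $E$, and $\xi$ dies over that extension. ∎

**Definition 3.3.** The *dual group* of $C$ is the $\Gamma$-module $\hat C=H^0(K_C\otimes^{\mathbb L}_{\mathbb Z}\mathbb C^*)$.

**Proposition 3.4.**

1) *There is an exact sequence*
$$1\to X(C)\otimes\mathbb C^*\to\hat C\to\operatorname{Ext}^1_{F_s}(C,\mathbb G_m)\to1.$$

2) *The functor $C\mapsto\hat C$ takes short exact sequences of quasi-reductive groups to short exact sequences.*

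3) *There is a natural isomorphism $H^1(\Gamma,\hat C_{\rm tors})\simeq H^2(F,\mathcal X_C)$.*

4) *For a torus $T$ over $F'$, the map $\nu:RT\to T_0$ induces an isomorphism $\hat T\to\widehat{RT}$.*

*Proof.* We use the universal coefficient sequences
$$0\to H^j(K_C)\otimes\mathbb C^*\to H^j(K_C\otimes^{\mathbb L}\mathbb C^*)\to\operatorname{Tor}(H^{j+1}(K_C),\mathbb C^*)\to0 .$$
For $j=0$ we get 1), by (D1) and because $H^1(K_C)$ is torsion. For $j=1$ and for $j<0$ the middle term vanishes, by Lemma 3.2 and because $X(C)$ is torsion-free. With (D1) this gives 2).

The same holds with $\mathbb Q/\mathbb Z$ in place of $\mathbb C^*$, and $H^0(K_C\otimes^{\mathbb L}\mathbb Q/\mathbb Z)=\hat C_{\rm tors}$. Hence
$$H^1(\Gamma,\hat C_{\rm tors})=H^1(\Gamma,K_C\otimes^{\mathbb L}\mathbb Q/\mathbb Z)=H^2(\Gamma,K_C).$$
The last equality holds because $K_C\otimes\mathbb Q=X(C)\otimes\mathbb Q$ has no Galois cohomology in positive degree. This proves 3).

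For 4), we may replace $F$ by a finite separable extension. So we may assume that $F'=F^{1/q}$, $T=\mathbb G_m$ and $\nu(x)=x^q$. Over an algebraic closure, the characters of $R\mathbb G_m$ are the maps $x\mapsto x^r$. Such a map is defined over $F_s$ exactly when $q$ divides $r$. Hence $X(R\mathbb G_m)=\mathbb Z\nu$.

As $R\mathbb G_m$ is open in an affine space, an extension of it by $\mathbb G_m$ has a scheme-theoretic section respecting the origins. By Rosenlicht's unit theorem the associated $2$-cocycle is a character of $R\mathbb G_m\times R\mathbb G_m$. It is trivial on both factors, hence trivial. So the Ext group in 1) vanishes. ∎

We view $\hat C$ as a complex group with identity component $X(C)\otimes\mathbb C^*$.

### 3.4. Characters

Cocycles of the Weil group of a local field are always locally constant.

**Theorem 3.5.** *Let $F$ be local. There is an isomorphism, natural in the quasi-reductive group $C$, from $H^1(W_F,\hat C)$ onto the group of characters of $C(F)$. For tori it is that of Langlands.*

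*Proof.* Write $\mathbb C^*=\mathbb Q/\mathbb Z\times V$, with $V$ a $\mathbb Q$-vector space. Then $\hat C=\hat C_{\rm tors}\times(X(C)\otimes V)$. Let $T$ be the maximal torus of $C$. The quotient $C(F)/T(F)$ has finite exponent.

a) For a discrete torsion $\Gamma$-module, the groups $H^1(W_F,-)$ and $H^1(\Gamma,-)$ coincide. By Proposition 3.4 and (D2), $H^1(W_F,\hat C_{\rm tors})$ is the group of characters of finite order of $C(F)$. Those are all the characters with values in $\mathbb Q/\mathbb Z$, because $T(F)$ is compactly generated.

b) Evaluation at Frobenius of unramified homomorphisms identifies $H^1(W_F,X(C)\otimes V)$ with $X(C)^\Gamma\otimes V$. The valuation maps that group to the group of smooth homomorphisms $C(F)\to V$. This map is bijective for $T$. Neither side changes when $T$ is replaced by $C$, so it is bijective for $C$.

We take the product of the two isomorphisms, with the signs which give class field theory for $\mathbb G_m$. The classes in b) come from split torus quotients of $C$, so the result does not depend on the choice of $V$. By Shapiro's lemma it agrees with Langlands' isomorphism for induced tori. Any torus embeds in an induced torus, and its characters extend. By naturality the two isomorphisms agree for all tori. ∎

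We write $\alpha_\chi$ for the class corresponding to a character $\chi$.

**Remark 3.6.** Let $p\ge3$, $F=\mathbb F_p((t))$ and $F'=F^{1/p}$. The group $R\mathbb G_m/\mathbb G_m$ has equation $\sum_{i=0}^{p-1}t^ix_i^p=x_{p-1}$ [Oesterlé84, VI.5]. It contains the kernel $U$ of $P(x,y)=x^p+t^{p-1}y^p-y$. The inverse image $C$ of $U$ in $R\mathbb G_m$ is pseudo-reductive.

If a value of $P$ has valuation less than $-1$, that valuation is $0$ or $-1$ modulo $p$. So the open subgroup $P(F^2)$ has infinite index in $F$. By (D1) and (D2), the group $H^1(F,\mathcal X_U)=\hat U^\Gamma$ maps onto the dual of $F/P(F^2)$. Hence $\hat C$ contains the infinite group $\hat U$ of exponent $p$, and $\hat C$ has infinitely many components.

## 4. Pseudo-reductive groups and their dual groups

### 4.1. Standard groups

Fix a finite reduced $F$-algebra $F'$, a simply connected semisimple $F'$-group $H$ (possibly trivial), and a maximal torus $T$ of $H$. Let $T_{ad}$ be its image in the adjoint group $H_{ad}$. Let $C$ be a commutative quasi-reductive group, and
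$$RT\xrightarrow{\ i\ }C\xrightarrow{\ j\ }RT_{ad}$$
a factorization of the natural map. Then $C$ acts on $RH$ through $j$. We put
$$G=(RH\rtimes C)/RT,$$
where $RT$ is embedded by $t\mapsto(t^{-1},i(t))$. We call $G$ a *standard group of type $H$*. A *morphism* $G\to G'$ of such groups is the homomorphism induced by a homomorphism $C\to C'$ compatible with $i$ and $j$.

For example, let $M$ be a connected reductive $F'$-group whose derived group has simply connected cover $H$, and let $B$ be commutative and quasi-reductive. Then $RM\times B$ is standard of type $H$.

For $p\ge5$, each pseudo-reductive group is standard, and the presentation with absolutely simple fibres for $H$ is determined by the choice of the Cartan subgroup $C$ [Conrad-Gabber-Prasad15, Chapter 4, Theorem 5.1.1]. For $p=2,3$, the appendix replaces a non-standard group by a standard group with the same points. We define its dual group to be that of the standard group. So from now on $G$ is standard.

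### 4.2. The dual group

The group $\hat H$ is adjoint. Its simply connected cover $\hat H_{sc}$ is dual to $H_{ad}$. Let $Z_{sc}$ be the centre of $\hat H_{sc}$, and $\hat T_{sc}$ the dual of $T_{ad}$. By Proposition 3.4 we have
$$\hat T_{sc}\xrightarrow{\ \hat\jmath\ }\hat C\xrightarrow{\ \hat\imath\ }\hat T,$$
and the composite is surjective with kernel $Z_{sc}$.

**Definition 4.1.** We put
$$Z(\hat G)=\operatorname{Ker}\hat\imath,\qquad \hat G=(\hat H_{sc}\times Z(\hat G))/Z_{sc},\qquad {}^LG=\hat G\rtimes W_F .$$
Here $Z_{sc}$ is embedded by $z\mapsto(z^{-1},\hat\jmath(z))$, and $\Gamma$ acts on $\hat H_{sc}$ by the usual pinned automorphisms.

The centre of $\hat G$ is $Z(\hat G)$, and $\hat G/Z(\hat G)=\hat H$. The quotient of $\hat G$ by the image of $\hat H_{sc}$ is $\hat C/\hat\jmath(\hat T_{sc})$, so $\pi_0(\hat G)=\pi_0(\hat C)$. A morphism $u:G\to G'$ gives a $\Gamma$-equivariant homomorphism $\hat u:\hat G'\to\hat G$. For $G=RM\times B$ we find $\hat G=\hat M\times\hat B$.

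**Remark 4.2.** The $\Gamma$-module $Z(\hat G)$ does not depend on the Cartan subgroup. Two Cartan subgroups are conjugate under $RH(F_s)$. If $n\in RH(F_s)$ normalizes $C$, the endomorphism $c\mapsto ncn^{-1}c^{-1}$ of $C$ factors through $i$, so $n$ acts trivially on $\operatorname{Ker}\hat\imath$. The identification given by conjugation is therefore canonical, hence $\Gamma$-equivariant.

### 4.3. An auxiliary group

Embed the centre of $H$ in an induced $F'$-torus $S$, and let $H_1$ be the quotient of $H\times S$ by that centre. Then $H_1$ is reductive, with centre $S$, derived group $H$ and adjoint group $H_{ad}$. Put $D=H_1/H$, and let $T_1$ be the inverse image of $T_{ad}$ in $H_1$. Put
$$C_1=C\times_{RT_{ad}}RT_1 .$$
This is an extension of $C$ by $RS$, and it is quasi-reductive. The map $t\mapsto(i(t),t)$ embeds $RT$ in $C_1$. Let $G_1$ be the standard group defined by $C_1$, and put $A=C_1/RT$. We have natural maps
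$$RS\xrightarrow{\ a\ }A\xrightarrow{\ b\ }RD,$$
whose composite comes from the isogeny $S\to D$.

**Lemma 4.3.** *The group $A$ is quasi-reductive. There are exact sequences*
$$1\to RS\to G_1\to G\to1,\qquad 1\to G_1\to RH_1\times A\xrightarrow{\ \delta\ }RD\to1,\tag{4.1}$$
$$1\to\hat G\to\hat G_1\to\hat S\to1,\qquad 1\to\hat D\to\hat H_1\times\hat A\to\hat G_1\to1.\tag{4.2}$$
*Here $\delta(h,x)=\bar h\,b(x)^{-1}$, and $\hat D$ is embedded by $d\mapsto(d,\hat b(d)^{-1})$. The centre of $\hat G_1$ is $\hat A$, and the maps $\hat A\to\hat S$ and $\hat A^\Gamma\to\hat S^\Gamma$ are surjective.*

*Proof.* Suppose $A$ contains $\mathbb G_a$, and let $Y$ be its inverse image in $C_1$. Since $b$ is trivial on $\mathbb G_a$, the projection $C_1\to RT_1$ maps $Y$ into $RT$. This is a retraction onto $RT\subset Y$. Its kernel is a copy of $\mathbb G_a$ in $C_1$, which is impossible.

The first sequence in (4.1) comes from $1\to RS\to C_1\to C\to1$. As $RT\to C_1$ is a closed immersion, $G_1$ is an extension of $A$ by $RH$. So is the kernel of $\delta$. The morphism $G_1\to RH_1\times A$ is a map between those extensions, which gives the second sequence.

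By Proposition 3.4 we have $\hat C=\operatorname{Ker}(\hat C_1\to\hat S)$ and $\hat A=\operatorname{Ker}(\hat C_1\to\hat T)$. Hence
$$Z(\hat G_1)=\hat A,\qquad Z(\hat G)=\operatorname{Ker}(\hat a:\hat A\to\hat S).$$
The map $\hat a\hat b:\hat D\to\hat S$ is an isogeny. It is surjective on $\Gamma$-invariants, because $S$ is induced and so $\hat S^\Gamma$ is connected. Now (4.2) follows from $\hat G_1=(\hat H_{sc}\times\hat A)/Z_{sc}$ and $\hat H_1=(\hat H_{sc}\times\hat D)/Z_{sc}$. ∎

The first sequence in (4.1) identifies $G_1$ with $G\times_{RH_{ad}}RH_1$. As $S$ is induced, $H_1\to H_{ad}$ is surjective on rational and adelic points. The same is therefore true of $G_1\to G$.

### 4.4. Parameters

Let $F$ be local. An *$L$-parameter* for $G$ is a homomorphism
$$\varphi:W_F\times SL_2(\mathbb C)\to{}^LG$$
over $W_F$, given on $W_F$ by a locally constant cocycle and algebraic on $SL_2(\mathbb C)$, whose image $\varphi_H$ in ${}^LH$ is a relevant Frobenius-semisimple parameter for $H$. A *semisimple parameter* is a homomorphism $W_F\to{}^LG$, given by a locally constant cocycle, whose image in ${}^LH$ is semisimple. We write $\Phi(G)$ and $\Phi^{ss}(G)$ for the sets of $\hat G$-conjugacy classes. For reductive groups these are the usual sets.

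For a parameter $\varphi_1$ of $H_1$, let $\bar\varphi_1$ be its image in $H^1(W_F,\hat S)$.

**Proposition 4.4.** *The map $\Phi(G)\to\Phi(G_1)$ is injective. The sequences (4.2) identify $\Phi(G)$ with the quotient of*
$$\{(\varphi_1,\alpha)\in\Phi(H_1)\times H^1(W_F,\hat A)\ :\ \bar\varphi_1\cdot\hat a(\alpha)=1\}$$
*by the action $(\varphi_1,\alpha)\mapsto(\beta\varphi_1,\hat b(\beta)^{-1}\alpha)$ of the classes $\beta\in H^1(W_F,\hat D)$. The same holds for $\Phi^{ss}$.*

*Proof.* Suppose two parameters of $G$ are conjugate by $g\in\hat G_1$. The image of $g$ in $\hat S$ is fixed by $\Gamma$. Multiplying $g$ by an element of $\hat A^\Gamma$, we may assume $g\in\hat G$. This proves injectivity. Since $\hat A\to\hat S$ is surjective, a parameter of $G_1$ is conjugate to a parameter of $G$ exactly when its class in $H^1(W_F,\hat S)$ is trivial.

Let $\varphi$ be a parameter of $G_1$. The kernel of $\hat H_1\to\hat H$ is the central torus $\hat D$, so $\varphi_H$ lifts to a parameter $\varphi_1$ of $H_1$ by the lifting theorem of [Labesse85, §§7–8]. Then $\varphi$ differs from the image of $\varphi_1$ by a cocycle with values in $\hat A$, necessarily trivial on $SL_2(\mathbb C)$. So $\varphi$ comes from a pair $(\varphi_1,\alpha)$.

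Suppose two pairs have conjugate images. After conjugating one by an element of $\hat H_1\times\hat A$, the images are equal. The pairs then differ by a cocycle with values in the kernel $\hat D$. ∎

We write $[\varphi_1,\alpha]$ for the parameter of $G$ defined by a pair.

## 5. Local Langlands correspondence

In this section $F$ is local.

### 5.1. Restriction

Consider the pairs $(\Pi,\chi)$, where $\Pi$ is an irreducible representation of $H_1(F')$ with central character $\omega_\Pi$, and $\chi$ is a character of $A(F)$, such that
$$\omega_\Pi\cdot(\chi\circ a)=1.\tag{5.1}$$
This condition says that the restriction of $\Pi\boxtimes\chi$ to $G_1(F)$ factors through $G(F)$. Let $L(\Pi,\chi)$ be the set of irreducible components of that restriction.

**Proposition 5.1.** *The sets $L(\Pi,\chi)$ are finite and non-empty, and they partition the set of classes of irreducible representations of $G(F)$. We have $L(\Pi,\chi)=L(\Pi',\chi')$ if and only if*
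$$\Pi'\simeq\Pi\otimes\eta,\qquad\chi'=\chi\cdot(\eta\circ b)^{-1}$$
*for a character $\eta$ of $D(F')$.*

*Proof.* We apply Proposition 2.1 to $\tilde G=H_1(F')\times A(F)$ and $J=G_1(F)$. The image of the $F$-points under a homomorphism of algebraic groups is a locally closed subgroup [Bernstein-Zelevinsky76, 6.8, 6.15], hence is closed. So $J\tilde Z=\delta^{-1}(\delta(\tilde Z))$ is closed. Also $H^1(F',H)=1$ [Bruhat-Tits87], so $\delta$ identifies $\tilde G/J$ with $D(F')$. ∎

### 5.2. Semisimple parameters

For a reductive group $M$, let $\mathcal L^{ss}_M$ be the map of [Fargues-Scholze21, Theorem I.9.6]. It is Langlands' correspondence for tori. It is compatible with products, twists and central characters, and with passing to irreducible components along a homomorphism which induces an isomorphism of adjoint groups. It equals the map of [Genestier-Lafforgue17], by [Li-Huerta23].

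**Theorem 5.2.** *There is a unique family of maps $\mathcal L^{ss}_G$, from the irreducible representations of $G(F)$ to $\Phi^{ss}(G)$, indexed by the standard groups of type $H$, such that:*

a) *For $G=RM\times B$ we have $\mathcal L^{ss}_G(\Pi\boxtimes\chi)=(\mathcal L^{ss}_M(\Pi),\alpha_\chi)$.*

b) *If $u:G\to G'$ is a morphism and $\pi'$ is an irreducible representation of $G'(F)$, then $\pi'\circ u$ is semisimple of finite length, and its components have parameter $\hat u\circ\mathcal L^{ss}_{G'}(\pi')$.*

*Moreover $H^1(W_F,Z(\hat G))$ is the group of characters of $G(F)$ trivial on the image of $H(F')$, and $\mathcal L_G^{ss}$ commutes with twists by those characters.*

*Proof.* For $\pi\in L(\Pi,\chi)$ we put
$$\mathcal L^{ss}_G(\pi)=[\mathcal L^{ss}_{H_1}(\Pi),\alpha_\chi].\tag{5.2}$$
By Theorem 3.5 and compatibility with central characters, (5.1) is the condition on pairs in Proposition 4.4. By compatibility with twists, the equivalence relations in Propositions 5.1 and 4.4 correspond. So (5.2) is well defined.

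Formula (5.2) is forced by a) and b), applied to the morphisms $G\leftarrow G_1\to RH_1\times A$, because $\Phi^{ss}(G)\to\Phi^{ss}(G_1)$ is injective. This proves uniqueness.

We check b). The morphism $u$ induces a homomorphism $u_A:A\to A'$ compatible with $a$ and $b$. If $\pi'\in L(\Pi,\chi')$, then $\pi'\circ u$ is contained in the restriction of $\Pi\boxtimes(\chi'\circ u_A)$. So b) follows from Proposition 2.1 and the naturality in Theorem 3.5.

We check a). The factor $B$ goes through the construction unchanged, so we may take $G=RM$. Then $G_1=RM_1$, with $M_1=M\times_{H_{ad}}H_1$ reductive, and $A=R(M_1/H)$. The maps
$$M\leftarrow M_1\to H_1\times M_1/H$$
induce isomorphisms of adjoint groups. So $\mathcal L^{ss}_M$ itself satisfies (5.2).

Finally, by Lemma 4.3,
$$H^1(W_F,Z(\hat G))=\operatorname{Ker}\big(H^1(W_F,\hat A)\to H^1(W_F,\hat S)\big).\tag{5.3}$$
This is the group of characters of $A(F)/a(S(F'))$. As $H^1(F',H)=1$, that quotient is the cokernel of $H(F')\to G(F)$. Twisting $\pi$ by such a character multiplies $\chi$ by it. ∎

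By uniqueness, $\mathcal L_G^{ss}$ does not depend on the choice of $H_1$.

### 5.3. The enhanced correspondence

For an $L$-parameter $\varphi$ of $G$, take the image in $\hat H$ of its centralizer in $\hat G$, and let $S_\varphi$ be the inverse image of that group in $\hat H_{sc}$. As in [Arthur06], we put $\mathcal S_\varphi=\pi_0(S_\varphi)$. For a character $\zeta$ of $Z_{sc}$, let $\mathbb C[\mathcal S_\varphi,\zeta]$ be the largest quotient of the group algebra on which $Z_{sc}$ acts by $\zeta$.

Write $\varphi=[\varphi_1,\alpha]$, with $\varphi_1$ lifting $\varphi_H$. For $s\in S_{\varphi_H}$, the formula
$$z_s(w)=s\cdot{}^{\varphi_H(w)}(s^{-1})$$
defines a cocycle of $W_F$ with values in $Z_{sc}\subset\hat D$. Let $\eta_s$ be the corresponding character of $D(F')$.

**Lemma 5.3.** *The groups $S_{\varphi_1}\subset S_\varphi\subset S_{\varphi_H}$ have the same identity component. The map $s\mapsto\eta_s$ identifies $\mathcal S_\varphi/\mathcal S_{\varphi_1}$ with the group of characters $\eta$ of $D(F')$ such that $\eta\circ b=1$ and $\alpha_\eta\varphi_1$ is conjugate to $\varphi_1$.*

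*Proof.* The map $s\mapsto z_s$ is a homomorphism. It is trivial on the identity component, since $Z_{sc}$ is finite. Conjugation by $s$ multiplies both $\varphi_1$ and $\varphi$ by $z_s$.

As $\hat H_1=\hat H_{sc}\hat D$, the kernel of $s\mapsto\eta_s$ is $S_{\varphi_1}$, and its image is the stabilizer of the class of $\varphi_1$. Likewise $s$ lies in $S_\varphi$ exactly when $z_s$ is trivial in $H^1(W_F,Z(\hat G))$. By (5.3) this means that $z_s$ is trivial in $H^1(W_F,\hat A)$, that is, $\eta_s\circ b=1$. ∎

We say that *the enhanced correspondence holds for $H_1$* if the following data exist. First, a character $\zeta$ of $Z_{sc}$. Second, a surjective map $\mathcal L_{H_1}$ with finite fibres, from the irreducible representations of $H_1(F')$ to $\Phi(H_1)$, compatible with twists and central characters. Third, for each $\varphi_1$, a representation $V_{\varphi_1}$ which is a finite direct sum of members of the fibre and contains all of them, with a linear action of $\mathcal S_{\varphi_H}$ such that:

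(i) $Z_{sc}$ acts by $\zeta$, and $s$ acts by an isomorphism $V_{\varphi_1}\otimes\eta_s\to V_{\varphi_1}$.

(ii) The map $\mathbb C[\mathcal S_{\varphi_1},\zeta]\to\operatorname{End}_{H_1(F')}(V_{\varphi_1})$ is bijective.

Condition (ii) is the usual parametrization of the packet, and (i) is its compatibility with twists. The opposite sign convention for $\eta_s$ would change nothing below.

**Theorem 5.4.** *Assume that the enhanced correspondence holds for $H_1$. For $\pi\in L(\Pi,\chi)$ put $\mathcal L_G(\pi)=[\mathcal L_{H_1}(\Pi),\alpha_\chi]$. Then $\mathcal L_G$ is a surjection onto $\Phi(G)$ with finite fibres. For $\varphi=[\varphi_1,\alpha_\chi]$, the map*
$$\rho\mapsto\operatorname{Hom}_{\mathcal S_\varphi}(\rho,\,V_{\varphi_1}\boxtimes\chi)$$
*is a bijection from the irreducible representations of $\mathcal S_\varphi$ on which $Z_{sc}$ acts by $\zeta$ onto the fibre above $\varphi$.*

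*Proof.* The map $\mathcal L_G$ is well defined for the same reason as (5.2). Put $V=V_{\varphi_1}$. By Propositions 4.4 and 5.1, the fibre above $\varphi$ is the union of the $L(\Pi,\chi)$ with $\mathcal L_{H_1}(\Pi)=\varphi_1$. This is the finite non-empty set of components of the semisimple representation $V\boxtimes\chi$ of $G(F)$.

By Proposition 2.1,
$$\operatorname{End}_{G(F)}(V\boxtimes\chi)=\bigoplus_{\eta\circ b=1}\operatorname{Hom}_{H_1(F')}(V\otimes\eta,V),$$
where $\eta$ denotes a character of $D(F')$. The term of index $\eta$ vanishes unless $\eta$ fixes the class of $\varphi_1$. In that case $\eta=\eta_s$ for some $s\in\mathcal S_\varphi$, by Lemma 5.3. By (i) and (ii), the term is then the isomorphic image of $s\,\mathbb C[\mathcal S_{\varphi_1},\zeta]$. Summing over $\mathcal S_\varphi/\mathcal S_{\varphi_1}$, we get an isomorphism of algebras
$$\mathbb C[\mathcal S_\varphi,\zeta]\simeq\operatorname{End}_{G(F)}(V\boxtimes\chi).$$
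The last assertion follows by the double centralizer theorem. ∎

**Corollary 5.5.** *Assume that the factors of $H$ are inner forms of special linear groups. Then the conclusions of Theorem 5.4 hold, and the fibres of $\mathcal L_G$ are the sets $L(\Pi,\chi)$.*

*Proof.* For each factor $SL_m(\Delta)$ of $H$, with $\Delta$ a division algebra, we take the factor $GL_m(\Delta)$ in $H_1$. By Shapiro's lemma it suffices to check the hypothesis for one such group.

The Langlands correspondence for $GL_m(\Delta)$ is a bijection compatible with twists and central characters. The group $\mathcal S_{\varphi_H}$ acts on the representation $\Pi$ attached to $\varphi_1$ as in (i), with $\zeta$ determined by the invariant of $\Delta$. This is due to [Hiraga-Saito12] in characteristic $0$, and to [Aubert-Baum-Plymen-Solleveld16, §§2–3] in characteristic $p$. When $\Delta$ is commutative, one obtains the action by requiring the intertwining operators to fix a Whittaker functional.

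Centralizers in general linear groups are connected, so $\mathcal S_{\varphi_1}$ is a quotient of $Z_{sc}$. Thus (ii) is Schur's lemma. ∎

## 6. Cuspidal automorphic representations

In this section $F$ is global.

**6.1.** A *cusp form* is a function $f$ on $G(F)\backslash G(\mathbb A)$, right invariant under an open subgroup, such that
$$\int_{RN(F)\backslash RN(\mathbb A)}f(ng)\,dn=0$$
for all $g$ and all unipotent radicals $N$ of proper parabolic subgroups of $H$. Those parabolic subgroups correspond to the proper pseudo-parabolic subgroups of $G$ [Conrad-Gabber-Prasad15, §11.4]. A *cuspidal automorphic representation* is an irreducible subrepresentation of the space of cusp forms.

We give $\hat G$ the topology for which its identity component is open and has the $\ell$-adic topology. A *global parameter* is a homomorphism $\sigma:\Gamma\to\hat G\rtimes\Gamma$ given by a continuous cocycle.

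For a place $v$, choose an embedding of $F_s$ in a separable closure of $F_v$. Base change maps $\hat G$ to the dual group of $G_{F_v}$, so $\sigma$ gives a homomorphism $\sigma_v:W_{F_v}\to{}^L(G_{F_v})$. Its semisimplification $\sigma_v^{ss}$ is defined as for reductive groups. It is the limit of $\lambda(t)\sigma_v\lambda(t)^{-1}$ as $t\to0$, for a cocharacter $\lambda$ of $\hat H_{sc}$ which semisimplifies the image of $\sigma_v$ in ${}^LH$.

**Theorem 6.1.** *Let $\pi$ be a cuspidal automorphic representation of $G(\mathbb A)$ with central character of finite order. For each $v$, the restriction of $\pi$ to $G(F_v)$ is a multiple of an irreducible representation $\pi_v$. There is a global parameter $\sigma$ with $\sigma_v^{ss}=\mathcal L^{ss}_G(\pi_v)$ for all $v$.*

For reductive groups this is the theorem of [Lafforgue18] and [Genestier-Lafforgue17], which we use for $H_1$.

**6.2.** We first extend cusp forms to the algebraic group $\tilde G=RH_1\times A$. For reductive groups, compare [Labesse-Schwermer19].

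**Lemma 6.2.** *There are a cuspidal automorphic representation $\Pi$ of $RH_1(\mathbb A)$ with central character of finite order, and a character $\chi$ of finite order of $A(\mathbb A)/A(F)$, such that the inflation of $\pi$ to $G_1(\mathbb A)$ is a subquotient of the restriction of $\Pi\boxtimes\chi$.*

*Proof.* Put $\tilde Z=RS\times A$. In the lattice of $F$-rational cocharacters of $\tilde Z$, choose a sublattice of finite index $\Lambda_1\oplus\Lambda_2$, such that $\delta$ kills $\Lambda_1$ and is injective on $\Lambda_2$. Evaluating at an idele of non-zero degree gives subgroups $\Xi_1,\Xi_2$ of $\tilde Z(\mathbb A)$. They have the following properties.

- The group $\Xi_1$ is central in $G_1(\mathbb A)$. After shrinking $\Lambda_1$, it acts trivially on $\pi$.
- The map $\delta$ is injective on $\Xi_2$, and the product $RD(F)\,\delta(\Xi_2)$ is direct and discrete in $RD(\mathbb A)$. This is seen by taking degrees.
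- The group $Q=\tilde Z(\mathbb A)/\tilde Z(F)\Xi_1\Xi_2$ is compact [Oesterlé84, IV.1.3].

Let $\mathcal A$ be the space of cusp forms on $\tilde G(\mathbb A)$ invariant under $\Xi_1\Xi_2$. It is the direct sum of its eigenspaces under $Q$. Each eigenspace is the tensor product of a character $\chi$ with a space of cusp forms on $RH_1(\mathbb A)$ with fixed central character. By §3.1 the latter is a space of cusp forms on a reductive group. So $\mathcal A$ is a direct sum of representations $\Pi\boxtimes\chi$ as in the statement.

Let $f$ be a form in $\pi$, viewed on $G_1(\mathbb A)$. Choose a compact open subgroup $U$ of $\tilde G(\mathbb A)$ such that $U\cap G_1(\mathbb A)$ fixes $f$ and $\delta(U)\cap RD(F)\delta(\Xi_2)=1$. Put
$$\tilde f(\gamma\xi gu)=f(g)\qquad(\gamma\in\tilde G(F),\ \xi\in\Xi_2,\ g\in G_1(\mathbb A),\ u\in U),$$
and $\tilde f=0$ elsewhere.

This is well defined. If $\gamma\xi gu=\gamma'\xi'g'u'$, applying $\delta$ gives $\xi=\xi'$, $\gamma^{-1}\gamma'\in G_1(F)$ and $u'u^{-1}\in G_1(\mathbb A)$. Hence $f(g)=f(g')$.

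The constant term of $\tilde f$ along $N$ at $\gamma\xi gu$ is the constant term of $f$ along $\gamma^{-1}N\gamma$ at $g$, so it vanishes. At the other points the integrand is zero, because $\delta$ is trivial on $RN(\mathbb A)$. Thus $\tilde f$ lies in $\mathcal A$ and restricts to $f$.

So $\pi$ is a subquotient of $\mathcal A$ restricted to $G_1(\mathbb A)$. Being irreducible, it is a subquotient of one of the summands. ∎

*Proof of Theorem 6.1.* Take $\Pi$ and $\chi$ as in the lemma. By Proposition 2.1, the restriction of $\Pi\boxtimes\chi$ to $G_1(F_v)$ is semisimple, hence so is that of $\pi$. Its isotypic components are stable under $G(\mathbb A)$, so there is only one. It has type $\pi_v\in L(\Pi_v,\chi_v)$.

Let $\sigma_1$ be a global parameter attached to $\Pi$ by the reductive case. By (D3) and Proposition 3.4, there is a cocycle $\alpha:\Gamma\to\hat A_{\rm tors}$ whose class at each $v$ is $\alpha_{\chi_v}$. Let $\sigma$ be the image of $(\sigma_1,\alpha)$ in $\hat G_1\rtimes\Gamma$.

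By (5.1), the class of $\sigma$ in $H^1(\Gamma,\hat S)$ is trivial at every place. As $S$ is induced, that class is a family of $\ell$-adic characters of open subgroups of $\Gamma$. It is therefore trivial, by Chebotarev's theorem. After conjugation by an element of $\hat A$, the homomorphism $\sigma$ takes values in $\hat G\rtimes\Gamma$.

By (5.2), the parameters $\sigma_v^{ss}$ and $\mathcal L_G^{ss}(\pi_v)$ have the same image in $\Phi^{ss}((G_1)_{F_v})$. They are equal by Proposition 4.4. ∎

## 7. Appendix – The non-standard groups

Let $p$ be $2$ or $3$, and $G$ a pseudo-reductive $F$-group.

**Proposition 7.1.** *There are a decomposition $G=G'\times G''$, standard groups $G'^\natural$ and $G''^\natural$, and homomorphisms $G'^\natural\to G'$ and $G''\to G''^\natural$ which preserve points.*

The standard group used in the main text is $G'^\natural\times G''^\natural$.

As $[F:F^p]=p$, the classification reads as follows [Conrad-Gabber-Prasad15, Chapter 7, §10.1, Theorem 10.2.1], [Conrad12, §2.3]. We have $G=G'\times G''$, where $G''$ is a product of Weil restrictions of basic non-reduced groups, and
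$$G'=(R\mathcal H\rtimes C)/R\mathcal T .$$
Here the fibres of the $F'$-group $\mathcal H$ are simply connected semisimple or basic exotic, and $\mathcal T$ is a Cartan subgroup of $\mathcal H$. The group $C$ is commutative and pseudo-reductive, with a map $i:R\mathcal T\to C$. It acts on $R\mathcal H$ through the Weil restriction of a smooth group of automorphisms of $\mathcal H$ trivial on $\mathcal T$.

Each basic exotic or basic non-reduced group has a surjective homomorphism $f$ onto a simply connected semisimple group. It preserves points, is functorial for isomorphisms, and commutes with separable extension of the ground field [Conrad12, Theorem 2.3.8].

*Proof of Proposition 7.1.* The maps $f$ give $G''\to G''^\natural$. For $G'$, let $f:\mathcal H\to H$ be that map on the exotic fibres and the identity on the others. Put $T=f(\mathcal T)$. All the groups below are smooth, so identities between homomorphisms can be checked on separable points.

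a) There is a unique homomorphism $g:H^\flat\to\mathcal H$ over $F'$ with $fg=\nu$. Uniqueness holds because $f$ is injective on separable points. By Galois descent, it suffices to prove existence for an exotic fibre over a separably closed field $k$.

Let $\theta:L\to H$ and $\theta':H\to L$ be the very special isogenies between the split simply connected groups, defined over $\mathbb F_p$, such that $\theta\theta'$ is the Frobenius map. Then $\mathcal H$ is the inverse image of $H\subset\operatorname{Res}_{k^{1/p}/k}H$ under $\operatorname{Res}(\theta)$, and $f$ is the projection. So $g=\operatorname{Res}(\theta')$ has the required property.

On separable points, $g$ is bijective and takes $T^\flat$ onto $\mathcal T$. Indeed a point of $\mathcal H$ mapping to $T$ commutes with the points of $\mathcal T$, since $f$ is injective on points, and so lies in $\mathcal T$.

b) The smooth group of automorphisms above preserves $\operatorname{Ker}f$, since its separable points do. So it acts on $H$, trivially on $T$, hence through $T_{ad}$. This gives $j:C\to RT_{ad}$. Note that $R(X^\flat)=(RX)^\flat$ for a smooth affine $F'$-group $X$.

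Let $C^\natural$ be the image of
$$(\nu,j^\flat):C^\flat\to C\times RT_{ad}^\flat .$$
It is quasi-reductive. Its $F_s$-points are the pairs $(c,x)$ with $j(c)=\nu(x)$, so $C^\natural\to C$ is bijective on $F_s$-points. The map $ig$ and the natural map $RT^\flat\to RT_{ad}^\flat$ give a factorization
$$RT^\flat\to C^\natural\to RT^\flat_{ad}.$$
Now $RH^\flat$ is the Weil restriction of a simply connected semisimple group over $F'^{1/p}$. So $G'^\natural=(RH^\flat\rtimes C^\natural)/RT^\flat$ is a standard group.

c) The maps $g$ and $C^\natural\to C$ induce $u:G'^\natural\to G'$. It is bijective on $F_s$-points, because both groups are quotients by smooth subgroups. The maps $f^\flat$ and $C^\flat\to C^\natural$ induce $u':G'^\flat\to G'^\natural$. We have $uu'=\nu$ and $u'u^\flat=\nu$. As $\nu$ preserves points, so does $u'$, and hence so does $u$. ∎
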